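\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ver}{\mathbf{v}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lema}[defi]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal equations of order at least one on a network]{Nonlocal Hamilton-Jacobi Equations of order at least one on a network with Kirchhoff type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study nonlocal Hamilton-Jacobi Equations on a network, with Kirchhoff and Dirichlet conditions at the vertices, when the order $\sigma$ of the nonlocal term lies in $[1,2)$. The case $\sigma<1$ is due to Barles, Ley and Topp. For elliptic kernels of stable type on a junction, we find the necessary and sufficient condition for the strong comparison principle to hold for all data. It bears on the graph of small jumps between the edges, and it is not the same for $\sigma=1$ and for $\sigma>1$. Under this condition there is a unique continuous solution, which does not depend on the prescribed Kirchhoff flux. For $\sigma>1$ and an arbitrary graph of jumps, censored operators included, we describe all the solutions and prove that a fractional Kirchhoff condition is always well-posed. The well-posedness results extend to general networks. We also show that, for every $\sigma\geq1$, the bounds on the kernels which suffice for $\sigma<1$ do not ensure the existence of a continuous solution, whatever the junction condition.
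\end{abstract}

\keywords{Nonlocal equations, Hamilton-Jacobi Equations, networks, Kirchhoff conditions, censored fractional Laplacian, comparison, viscosity solutions}

\subjclass[2020]{35R09, 35R02, 35D40, 35B51, 47G20}

\maketitle

\section{Introduction.}

\subsection{General description of the problem.}
Let $\Gamma$ be a junction, that is, a union of $N\geq2$ segments $\bar E_i$ which join a common point $O$ to boundary vertices $\ver_1,\dots,\ver_N$. We consider the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\lambda u-\I_i u(x)+H_i(x,u_{x_i})=0, & x\in E_i,\ 1\leq i\leq N,\\[1mm]
\sum_{i=1}^N -u_{x_i}(O)=B, &\\[1mm]
u(\ver_i)=h_i, & 1\leq i\leq N.
\end{array}\right.
\end{equation}
Here $\lambda>0$, the Hamiltonians are Lipschitz continuous in the gradient and coercive, but need not be convex, and
\begin{equation}\label{defI}
\I_i u(x)=\mathrm{P.V.}\sum_{j=1}^N\int_{E_j}[u(z)-u(x)]\,\frac{k_{ij}(x,\rho(x,z))}{\rho(x,z)^{1+\sigma}}\,dz,
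\end{equation}
where $\rho$ is the geodesic distance. The two basic examples are $k_{ij}\equiv1$, the fractional Laplacian associated with $\rho$, and $k_{ij}\equiv\delta_{ij}$, the fractional Laplacian censored to each edge.

Barles, Ley and Topp~\cite[Theorems 4.4 and 5.1]{blt24} proved existence and strong comparison for~\eqref{pb} when $0<\sigma<1$. They left the case $\sigma\geq1$ open, pointing out that the operator cannot then be evaluated at $O$ on general test functions, even if it is censored. There is a second obstacle. Their comparison proof uses the Lipschitz continuity of subsolutions at $O$, which holds because the Hamiltonian dominates the diffusion. For $\sigma\geq1$ this regularity is lost. The purpose of this article is to treat the remaining range $1\leq\sigma<2$.

\subsection{Previous results.}
For first-order equations on junctions, the theory of flux-limited solutions is due to Imbert and Monneau~\cite{im17}, and that of Kirchhoff conditions to Lions and Souganidis~\cite{ls16,ls17}. The book~\cite{bc24} presents both. For local second-order equations, strong comparison results have been obtained by Barles, Ley and Topp~\cite{blt25} and by Ohavi~\cite{ohavi25}. In~\cite{blt25} the nondegenerate edges are handled with the Hopf lemma, and so are ours. To our knowledge, \cite{blt24} is the only earlier work on~\eqref{pb}.

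More is known about censored operators in a single domain. Bogdan, Burdzy and Chen~\cite{bbc03} showed that the censored stable process reaches the boundary of a smooth bounded domain exactly when $\sigma>1$, and identified the boundary exponent $\sigma-1$. The associated fractional normal derivative appears in Guan and Ma~\cite{gm06}. Barles, Chasseigne, Georgelin and Jakobsen~\cite{bcgj14} studied linear Neumann problems in a half-space. For censored operators of order $\sigma\geq1$, their comparison result assumes that the sub and supersolution are H\"older continuous at the boundary with an exponent larger than $\sigma-1$. Ghilli~\cite{ghilli17} treated nonlinear Neumann problems with $\sigma<1$.

\subsection{Main results.}
We keep the assumptions of~\cite{blt24} on the Hamiltonians. We ask in addition that the kernels be of stable type: $k_{ij}(x,r)$ is regular at $r=0$ and $k_{ii}(x,0)>0$, see~\eqref{K2}. Write $i\to j$ if $k_{ij}(O,0)>0$, and say that $i$ \emph{leads to} $j$ if there is a chain $i\to\dots\to j$. The relevant condition is
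\begin{equation}\label{C}\tag{C}
\left\{\begin{array}{ll}
\text{every index leads to every index} & \text{if $\sigma=1$},\\
\text{there is an index to which every index leads} & \text{if $1<\sigma<2$}.
\end{array}\right.
\end{equation}

Our main result is that \emph{the strong comparison principle for~\eqref{pb} holds for all data if and only if~\eqref{C} holds}. Sufficiency is Theorem~\ref{teo-comp}, which applies to bounded semicontinuous sub and supersolutions, and necessity is Theorem~\ref{teo-nec}. Under~\eqref{C} the problem has a unique continuous solution, and this solution does not depend on $B$ (Theorem~\ref{teo-exist}).

The censored operator does not satisfy~\eqref{C}. For $\sigma>1$, Theorem~\ref{teo-frac} settles this case and all the others. The solutions of~\eqref{pb} are parametrized by a compact interval. The limits
$$
D_iu(O)=\lim_{x\to O,\ x\in E_i}\frac{u(x)-u(O)}{\rho(x,O)^{\sigma-1}}
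$$
exist, and the \emph{fractional Kirchhoff condition} $\sum_i-D_iu(O)=B$ gives a well-posed problem for every graph of jumps.

Some assumption beyond those of~\cite{blt24} is unavoidable. For every $\sigma\in[1,2)$, Theorem~\ref{teo-ratchet} gives kernels with the bounds of~\cite{blt24} for which no continuous solution exists, whatever is imposed at $O$. Thus the range $\sigma<1$ is optimal in the generality of~\cite{blt24}. We do not classify the kernels which are not of stable type, such as those whose order varies from one edge to another.

The comparison proof rests on an alternative (Proposition~\ref{alt}). If $u-v$ has a positive maximum at a vertex, then either $u$ has slope $-\infty$ there along all the edges, or $v$ has slope $+\infty$ along all the edges. Both cases contradict the Kirchhoff condition. For $\sigma>1$ the alternative follows from an estimate of boundary Harnack type. For $\sigma=1$ the Hamiltonian has the same order as the diffusion and cannot be treated as a perturbation. We then combine this estimate with a sliding argument along the dilations $u(\tau x)/\tau$.

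\medskip

Section~\ref{sec-setting} contains the assumptions and Section~\ref{sec-def} the notion of solution. The estimates at a vertex are proved in Section~\ref{sec-vertex}. Uniqueness, existence and optimality occupy Sections~\ref{sec-uniq}, \ref{sec-exist} and~\ref{sec-opt}, and Section~\ref{sec-net} deals with general networks. Two technical lemmas are proved in the appendices.

\section{The equation on a junction.}\label{sec-setting}

\subsection{Junction and function spaces.}
We identify the open edge $E_i$ with $(0,a_i)$ by arc length, the point $O$ corresponding to $0$. We set $\VV_b=\{\ver_1,\dots,\ver_N\}$, $\VV=\VV_b\cup\{O\}$, and
$$
|x|=\rho(x,O),\qquad B_r=\{|x|<r\},\qquad B_r^*=B_r\setminus\{O\}.
$$
The space $C^2(\Gamma)$ consists of the continuous functions whose restriction to each $\bar E_i$ is $C^2$. Functions in $USC(\Gamma)$ and $LSC(\Gamma)$ are always assumed to be bounded. For $x\in E_i$ we write $u'$, $H$, $\I$ instead of $u_{x_i}$, $H_i$, $\I_i$. We put $f^\pm=\max\{\pm f,0\}$. The letters $c,C$ denote positive constants which may change from line to line.

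\subsection{Hamiltonian.}
As in~\cite{blt24}, there is $C_H\geq1$ such that, for $x,y\in\bar E_i$ and $p,q\in\R$,
\begin{equation}\label{H}
\begin{array}{l}
|H_i(x,p)-H_i(y,p)|\leq C_H(1+|p|)|x-y|,\\[1mm]
|H_i(x,p)-H_i(x,q)|\leq C_H|p-q|,\\[1mm]
C_H^{-1}|p|-C_H\leq H_i(x,p)\leq C_H(1+|p|).
\end{array}
\end{equation}
Coercivity is needed only for $\sigma=1$, and only at the boundary vertices.

\subsection{Nonlocal operator.}
The coefficients in~\eqref{defI} are Borel functions on $\bar E_i\times[0,\infty)$. We first assume the bounds of~\cite{blt24},
\begin{equation}\label{K1}
0\leq k_{ij}(x,r)\leq\Lambda,\qquad |k_{ij}(x,r)-k_{ij}(y,r)|\leq\Lambda|x-y|.
\end{equation}
We say that the kernels are of \emph{stable type} if moreover, for some $\eta\in(0,1]$,
\begin{equation}\label{K2}
\begin{array}{l}
k_{ii}(x,0)>0\quad\text{and}\quad|k_{ij}(x,r)-k_{ij}(x,0)|\leq\Lambda r^\eta\quad\text{for $x\in\bar E_i$},\\[1mm]
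\text{and, if $\sigma=1$,}\quad|k_{ij}(x,r)-k_{ij}(x,s)|\leq\Lambda|r-s|.
\end{array}
\end{equation}

Set $c_{ij}=k_{ij}(O,0)$ and $(Q\xi)_i=\sum_jc_{ij}(\xi_j-\xi_i)$ for $\xi\in\R^N$. A nonempty set $\CC$ of indices is \emph{closed} if $c_{ij}=0$ whenever $i\in\CC$ and $j\notin\CC$. A \emph{class} is a minimal closed set. In a class, every index leads to every index. Condition~\eqref{C} says that $\{1,\dots,N\}$ is a class if $\sigma=1$, and that there is only one class if $\sigma>1$. We will use the discrete maximum principle
\begin{equation}\label{dmp}
\text{if $Q\xi\geq0$, then $\xi=\max_j\xi_j$ on some class,}
\end{equation}
which holds because the set where $\xi$ is maximal is closed.

Except in Theorem~\ref{teo-ratchet}, our {\bf standing assumption} is
\begin{equation}\label{steady}
\lambda>0,\quad 1\leq\sigma<2,\quad B,h_i\in\R,\quad\text{and \eqref{H}, \eqref{K1}, \eqref{K2} hold.}
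\end{equation}

\subsection{The operator near a vertex.}\label{sec-local}
Fix $\kappa>0$ and $0<R<\frac14\min\{1,a_1,\dots,a_N\}$ such that $k_{ii}(x,r)\geq\kappa$ for $x\in\bar E_i$, $r\leq R$, and such that $k_{ij}(x,r)\geq\kappa$ if $c_{ij}>0$ and $|x|,r\leq R$. Let $\chi$ be a smooth function of $|x|$ with values in $[0,1]$, equal to $1$ in $B_{R/2}$ and to $0$ outside $B_R$.

Let $\Gamma_\infty$ be the junction obtained by extending the edges into half-lines, still denoted by $E_j$. For $x\in B_R^*$, define $\J f(x)$ by~\eqref{defI} on $\Gamma_\infty$, with the coefficients $k_{ij}(x,\min\{r,R\})$. If $f:\Gamma\to\R$ and $g:\Gamma_\infty\to\R$ agree in $B_{2R}$, then
\begin{equation}\label{loc}
|\I f-\J g|\leq C(\|f\|_\infty+\|g\|_\infty)\quad\text{in $B_R^*$}.
\end{equation}
We introduce the extremal operators
$$
\PP^\pm f=\lambda f-\I f\pm C_H|f'|,\qquad\LL f=\J f-C_H|f'|.
$$

These definitions also make sense at a boundary vertex, seen as a junction with one edge. The notations $|x|$, $B_r$, $c_{ij}$ and the orientation then refer to this vertex, and~\eqref{C} holds trivially. Reversing the orientation preserves~\eqref{H}. In the rest of this subsection, $O$ may be any vertex.

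For $-1<\gamma<\sigma$, set
\begin{gather*}
m^\pm(\gamma)=\int_0^1\frac{(1-y^\gamma)(y^{\sigma-1-\gamma}-1)}{(1\pm y)^{1+\sigma}}\,dy,\\
\mu_i(\gamma)=c_{ii}m^-(\gamma)+\sum_{j\neq i}c_{ij}m^+(\gamma).
\end{gather*}
Thus $\mu_i(\gamma)$ has the sign of $\gamma(\gamma-\sigma+1)$. If $\sigma=1$, then $\mu_i(\gamma)=\OO(\gamma^2)$ as $\gamma\to0$, and $\mu_i(\gamma)\to+\infty$ as $\gamma\to1$.

\begin{lema}\label{powers}
Let $f$ be a Borel function which is bounded outside every neighborhood of $O$. The following holds as $x\to O$ in $E_i$.
\begin{itemize}
\item[(i)] If $f=|x|^\gamma$ near $O$, with $-1<\gamma<\sigma$, and if $0<\e<\min\{\eta,\sigma-\gamma\}$, then $\I f(x)=|x|^{\gamma-\sigma}\big(\mu_i(\gamma)+\OO(|x|^\e)\big)$.
\item[(ii)] If $\sigma>1$, if $f=\xi_j|x|^{\sigma-1}$ near $O$ in each $E_j$, and if $0<\e<\eta$, then $\I f(x)=|x|^{-1}\big(\sigma^{-1}(Q\xi)_i+\OO(|x|^\e)\big)$.
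\item[(iii)] If $f=|x|$ near $O$, then $\I f(x)\to+\infty$. If $f=|x|^2$ near $O$, then $\I f(x)=\OO(1)$.
\end{itemize}
Parts (i) and (ii) also hold for $\J$, including when $f$ is given by the stated formula on all of $\Gamma_\infty$.
\end{lema}

The proof is in Appendix~\ref{app-powers}. We now fix two exponents $0<\beta<\beta_1<1$.
\begin{itemize}
\item If $\sigma>1$, we take $\beta=\sigma-1$ and $\beta_1-\beta<\min\{\eta,\sigma-1\}$.
\item If $\sigma=1$, we take $\beta$ so close to $1$ that $\mu_i>C_H$ on $[\beta,1)$, for all $i$ and at all the vertices.
\end{itemize}
Let $\omega(x)=|x|^{\beta_1-\sigma}$. By Lemma~\ref{powers}, near $O$ we have
\begin{equation}\label{profiles}
\begin{array}{l}
\LL|x|^{\beta_1}\geq c\,\omega,\qquad\LL|x|^\beta\geq-o(\omega),\\[1mm]
\big|\J|x|^\beta\big|+|x|^{\beta-1}=o(\omega)\quad\text{if $\sigma>1$}.
\end{array}
\end{equation}
This remains true with $\I$ in place of $\J$, and after the powers are replaced by bounded functions away from $O$. Finally, we write
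$$
Z\succ0\qquad\text{if}\qquad\liminf_{x\to O,\ x\neq O}|x|^{-\beta}Z(x)>0.
$$

\section{Viscosity solutions on a junction.}\label{sec-def}

An \emph{upper test function} for $u$ at $x\in\Gamma$ is a bounded Borel function $\varphi\geq u$ with $\varphi(x)=u(x)$, which agrees near $x$ with an element of $C^2(\Gamma)$. Lower test functions are defined symmetrically. The quantity
$$
G[\varphi](y)=\lambda\varphi(y)-\I\varphi(y)+H(y,\varphi'(y))
$$
is defined and continuous at the points $y\notin\VV$ close to $x$. It may blow up at a vertex, so we use its semicontinuous envelopes there.

\begin{defi}\label{defi}
A function $u\in USC(\Gamma)$ is a subsolution of~\eqref{pb} if $u(\ver_i)\leq h_i$ for all $i$, and if every upper test function $\varphi$ at $x$ satisfies
$$
\begin{array}{ll}
G[\varphi](x)\leq0 & \text{if $x\notin\VV$},\\[1mm]
\displaystyle\min\Big\{\liminf_{y\to O}G[\varphi](y),\ \sum_i-\varphi_{x_i}(O)-B\Big\}\leq0 & \text{if $x=O$}.
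\end{array}
$$
A function $v\in LSC(\Gamma)$ is a supersolution if every lower test function $\varphi$ at $x$ satisfies
$$
\begin{array}{ll}
G[\varphi](x)\geq0 & \text{if $x\notin\VV$},\\[1mm]
\displaystyle\max\Big\{\limsup_{y\to O}G[\varphi](y),\ \sum_i-\varphi_{x_i}(O)-B\Big\}\geq0 & \text{if $x=O$},\\[1mm]
\displaystyle\max\Big\{\limsup_{y\to\ver_i}G[\varphi](y),\ v(\ver_i)-h_i\Big\}\geq0 & \text{if $x=\ver_i$},
\end{array}
$$
and if, when $\sigma>1$, $v(\ver_i)\geq h_i$ for all $i$. A solution is a continuous function with both properties.
\end{defi}

For $\sigma<1$ the function $G[\varphi]$ has a limit along each edge, and the conditions at $O$ become those of~\cite{blt24}. For $\sigma>1$ the diffusion dominates and the Dirichlet data can be attained, so we impose them pointwise.

If only the inequalities at the points $x\notin\VV$ are required, we speak of sub and supersolutions \emph{in the edges}. Inequalities involving $\PP^\pm$ and $\LL$ are understood in the same way. In particular, $\LL Z\leq f$ is tested from below.

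We will constantly use the pointwise form of these inequalities, see~\cite[Lemma 3.3]{cs09}. Suppose that a $C^2$ function touches $u$ from above, locally, at $x\notin\VV$, with slope $p$. Take the test function equal to it within distance $\delta$ of $x$ and to $u$ elsewhere, and let $\delta\to0$. By monotone convergence, $\I u(x)$ exists in $[-\infty,+\infty)$, and the subsolution inequality is equivalent to
$$
\lambda u(x)-\I u(x)+H(x,p)\leq0 .
$$
Moreover, $\I u(x)\leq\I\psi(x)$ whenever $u-\psi$ has a global maximum at $x$, for $\psi$ smooth near $x$ and integrable against the kernel away from $x$.

\begin{lema}\label{linear}
Let $J$ be an open interval of an edge and $f,g\in C(J)$. If $u\in USC(\Gamma)$ and $v\in LSC(\Gamma)$ satisfy $G[u]\leq f$ and $G[v]\geq g$ in $J$, then
$$
\PP^-(u-v)\leq f-g\quad\text{in $J$}.
$$
The same is true with $\lambda=0$ and with $\J$ in place of $\I$.
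\end{lema}

The proof is in Appendix~\ref{app-linear}. Testing with a constant, we deduce that, for a subsolution $u$ and a supersolution $v$ in the edges,
\begin{equation}\label{maxvertex}
\text{a positive maximum of $u-v$ on $\Gamma$ is attained only at vertices.}
\end{equation}

\begin{lema}\label{stab}
Let $u$ be the upper semicontinuous envelope of the supremum of a nonempty family of subsolutions which is uniformly bounded from above. Then $u$ satisfies the subsolution conditions in the edges and at $O$. The symmetric statement holds for supersolutions.
\end{lema}

\begin{proof}
We argue at $O$, the other points being easier. Let $\varphi$ be an upper test function with $\sum_i-\varphi_{x_i}(O)>B$, and let $\varphi_\e=\varphi+\e|x|^2$. There are members $u_n$ of the family such that $u_n-\varphi_\e$ attains its global maximum $m_n\to0$ at points $x_n\to O$. We test $u_n$ with $\varphi_\e+m_n$. Whether or not $x_n=O$, we get $\liminf_{y\to O}G[\varphi_\e](y)\leq0$ in the limit. By Lemma~\ref{powers}(iii), $|G[\varphi_\e]-G[\varphi]|\leq C\e$ near $O$, and we let $\e\to0$.
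\end{proof}

The comparison proof uses the vertex conditions only through the next lemma, in which $B$ does not appear.

\begin{lema}\label{nocusp}
If $u$ is a subsolution of~\eqref{pb}, then $u(O)-u\succ0$ is false. If $v$ is a supersolution, then $v-v(O)\succ0$ is false. The latter also holds at a boundary vertex where $v(\ver_i)<h_i$.
\end{lema}

\begin{proof}
Suppose that $u(O)-u\succ0$, and take $K>|B|$. Since $\beta<1$, the function $\varphi$ equal to $u(O)-K|x|$ near $O$ and to $u$ elsewhere is an upper test function. It satisfies $\sum_i-\varphi_{x_i}(O)=NK>B$, and $G[\varphi]\to+\infty$ by Lemma~\ref{powers}(iii). This is a contradiction. For $v$, we use $v(O)+K|x|$.
\end{proof}

\section{Barriers and a Harnack estimate at a vertex.}\label{sec-vertex}

In this section $O$ is any vertex, with the conventions of Section~\ref{sec-local}.

\subsection{Barriers.}
By~\eqref{profiles}, the function $\phi=\chi\,(|x|^\beta+|x|^{\beta_1})$ satisfies
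\begin{equation}\label{phi}
\PP^+\phi\leq C-c\,\omega\quad\text{in all the edges}.
\end{equation}

\begin{lema}\label{hopf}
Let $u$ and $v$ be a subsolution and a supersolution in the edges. If $u-v$ attains its maximum $M>0$ at $O$, then $M-(u-v)\geq cM|x|^\beta$ in $B_{R/2}$, with $c$ independent of $u$ and $v$.
\end{lema}

\begin{proof}
The function $W=M-(u-v)$ is nonnegative, and $\PP^+W\geq\lambda M$ by Lemma~\ref{linear}. A negative minimum of $W-cM\phi$ can only be attained where $\phi>0$, hence in an edge. There, \eqref{phi} gives $\lambda M\leq cMC$, which is false for small $c$.
\end{proof}

\begin{lema}\label{upper}
Let $\sigma>1$. There is $\Psi\in C(\Gamma)$ such that $c|x|^\beta\leq\Psi\leq C|x|^\beta$ and $\PP^-\Psi\geq\omega$ in the edges, with the following property. If $K>0$ and $w\in USC(\Gamma)$ satisfy $\PP^-w\leq K\omega$ in the edges, $w(O)\leq0$, and $w\leq K$ at the other vertices, then $w\leq K\Psi$.
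\end{lema}

\begin{proof}
The function $t^\beta-t^{\beta_1}$ increases on some interval $[0,\delta_0]$ with $\delta_0<R$. Let $\psi_\delta(x)$ be its value at $t=\min\{|x|,\delta\}$. By~\eqref{profiles}, $\PP^-\psi_{\delta_0}\geq c\,\omega$ in $B_\delta^*$ for some $\delta<\delta_0$. The same holds for $\psi_\delta$, because $\psi_\delta\leq\psi_{\delta_0}$ with equality in $B_\delta$. At a point outside $B_\delta$, a lower test function for $\psi_\delta$ has a global maximum, so $\PP^-\psi_\delta\geq\lambda\max\psi_\delta$ there.

Let $\Psi$ be a multiple of $\psi_\delta$ so large that $\PP^-\Psi\geq\omega$ in $B_\delta^*$, and that $\Psi\geq1$ and $\lambda\Psi\geq\omega$ outside $B_\delta$. A positive maximum $m$ of $w-K\Psi$ would be attained at a point $x$ of an edge. We reach a contradiction by testing $w$ with $K\Psi+m$ if $|x|<\delta$, and with the constant $K\max\Psi+m$ otherwise.
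\end{proof}

Since $\inf_\Gamma\omega>0$, for each $g\in\R$ and $K$ large, the functions $g+K\Psi$ and $g-K\Psi$ are respectively a supersolution and a subsolution in the edges.

\begin{lema}\label{crit}
Let $\sigma=1$. There is $\gamma\in(0,1)$ such that every subsolution $u$ in the edges has the following properties.
\begin{itemize}
\item[(i)] If $u(O)\leq h$ and $u\leq C_1$, then $u\leq h+K|x|^\gamma$, where $K$ depends only on $h$, $C_1$ and the data.
\item[(ii)] If $\limsup_{x\to O,\,x\neq O}u(x)=u(O)$, then $u(O)-u\succ0$ is false.
\end{itemize}
\end{lema}

\begin{proof}
Since $\mu_i(\pm\gamma)=\OO(\gamma^2)$, there are $\gamma,\delta>0$ such that
\begin{equation}\label{smallgamma}
\I|x|^{\pm\gamma}\leq\frac{\gamma}{2C_H}|x|^{\pm\gamma-1}\quad\text{in $B_\delta^*$}.
\end{equation}

(i) If $K\delta^\gamma\geq C_1-h$, a positive maximum of $u-h-K|x|^\gamma$ is attained at some $x\in B_\delta^*$. Coercivity and~\eqref{smallgamma} give $\lambda h+\frac{K\gamma}{2C_H}|x|^{\gamma-1}\leq C_H$, which is false for large $K$.

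(ii) Otherwise, after reducing $\delta$, we have $u\leq u(O)-2|x|$ in $B_\delta$. Let $\varphi=u(O)-|x|$ in $B_\delta$ and $\varphi=u+\delta$ elsewhere. Then $u-\varphi\leq-\min\{|x|,\delta\}$, and the upper limit of $u-\varphi$ at $O$ along the edges is $0$. Hence, for small $\e>0$, the function $u-\varphi-\e|x|^{-\gamma}$ attains its maximum at a point $x_\e\neq O$, and $x_\e\to O$ as $\e\to0$. The slope of $\varphi+\e|x|^{-\gamma}$ there has modulus $1+\e\gamma|x_\e|^{-\gamma-1}$. Coercivity and~\eqref{smallgamma} give $-\I\varphi(x_\e)\leq C$, which contradicts Lemma~\ref{powers}(iii).
\end{proof}

\subsection{A Harnack estimate.}
For a function $f$ on $\Gamma_\infty$, set
$$
T_r(f)=r^\sigma\int_{\Gamma_\infty}\frac{f(z)}{(r+|z|)^{1+\sigma}}\,dz .
$$
The next lemma says that a supersolution which is mostly positive at one scale is positive near the vertex. Statements of this type drive the proofs of the boundary Harnack principle in~\cite{rs19,ds20}. The first step adapts the local maximum principle of~\cite{cs11}.

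\begin{lema}\label{harnack}
Assume that every index leads to every index. There are $C_0,r_0>0$ with the following property. Let $0<r\leq r_0$ and $K>0$. Let $Z$ be a bounded Borel function on $\Gamma_\infty$, lower semicontinuous in $B_{6r}$, such that $Z(O)=0$ and $\LL Z\leq K\omega$ in $B_{6r}^*$. If
$$
T_r(Z^+)>C_0\big(T_r(Z^-)+Kr^{\beta_1}\big),
$$
then $Z\succ0$.
\end{lema}

\begin{proof}
We replace $Z$ by $Z(r\,\cdot)/T_r(Z^+)$ and write $T=T_1$. We keep the names $\J,\LL$ for the rescaled operators. Their coefficients have the same bounds $\kappa,\Lambda$, and $C_H$ becomes $C_Hr^{\sigma-1}\leq C_H$. With $\e=1/C_0$, we have
$$
T(Z^+)=1,\qquad T(Z^-)\leq\e,\qquad\LL Z\leq\e\omega\quad\text{in $B_6^*$}.
$$
The constants below do not depend on $r$, $Z$ or $\e$.

\smallskip
\noindent{\it Step 1. We have $Z>-C_1\e$ on $\{1/2\leq|x|\leq4\}$.}
On a given edge, let $d(y)=(y-\frac14)(5-y)$ and $t=\max_{[1/4,5]}(-dZ)$. It suffices to show that $t\leq C\e$. Assume that $t>0$, let $x$ be a maximum point, and put $d_0=d(x)$. Then $\varphi=-t/d$ touches $Z$ from below at $x$. On $I=\{|y-x|<d_0/10\}$ we have
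$$
d_0/2\leq d\leq2d_0,\qquad|\varphi'|\leq Ctd_0^{-2},\qquad|\varphi''|\leq Ctd_0^{-3}.
$$
On $I$ we write $Z=\varphi+(Z-\varphi)$. We keep the nonnegative term $Z-\varphi$ only for $|y-x|<sd_0$, where $s\leq1/10$, and there we use $Z-\varphi\geq t/(2d_0)-Z^-$. Outside $I$ we use $Z-Z(x)\geq-Z^-$. Since $\sigma\geq1$, the viscosity inequality gives
$$
C\e\geq d_0^{-1-\sigma}\big(\kappa s^{-1-\sigma}(st-C\e)-Ct-C\e\big).
$$
Fixing $s$ small enough, we obtain $t\leq C\e$.

\smallskip
\noindent{\it Step 2. If $\e$ is small, then $Z\geq c_1>0$ on $\{1\leq|x|\leq2\}$.}
Let $i\to j$. Take a smooth function $\zeta$ with values in $[0,1]$, equal to $1$ on $[1,2]\subset E_i$ and supported in $[3/4,3]\subset E_i$. Let $t>0$ be the minimum of $(Z+C_1\e)/\zeta$ on $\{\zeta>0\}$, and let $x$ be a minimum point. The function $Y=Z+C_1\e-t\zeta$ vanishes at $x$ and is nonnegative on $[1/2,4]\subset E_i$. It also satisfies $Y^-\leq Z^-$ and $Y^+\geq Z^+-t$. Therefore
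$$
C\e+Ct\geq\J Z(x)=t\J\zeta(x)+\J Y(x)\geq c\,T(Z^+\one_{E_j})-Ct-C\e .
$$
It follows that $Z\geq c\,T(Z^+\one_{E_j})-C\e$ on $[1,2]\subset E_i$. This in turn bounds $T(Z^+\one_{E_i})$ from below. Some $j$ satisfies $T(Z^+\one_{E_j})\geq1/N$, and every index, $j$ included, leads to $j$. The claim follows after at most $N$ iterations.

\smallskip
\noindent{\it Step 3. Conclusion.}
Let $\psi=(|x|^\beta+|x|^{\beta_1})\one_{B_2}$. If $r_0$ is small, rescaling~\eqref{profiles} gives $\LL\psi\geq c\,\omega-C$ in $B_1^*$. Let $0<t\leq c_1/8$, and suppose that $Y=Z-t\psi$ has a negative minimum on $\bar B_1$, at a point $x$. Then $0<|x|<1$. The difference $Y-Y(x)$ is nonnegative in $B_1$, at least $c_1/2$ in $B_2\setminus B_1$, and at least $-Z^-$ elsewhere. Hence
$$
\e\,\omega(x)\geq t\big(c\,\omega(x)-C\big)+c\,c_1-C\e .
$$
This is false if we fix $t$ small and then $\e$ small. Thus $Z\geq t\psi$ in $B_1$.
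\end{proof}

We will mostly use the lemma in the following form. If $Z$ is bounded, $Z(O)=0$, and $Z$ is lower semicontinuous with $\LL Z\leq K\omega$ near $O$, then
\begin{equation}\label{dicho}
\text{either $Z\succ0$,\quad or\quad $T_r(Z^+)\leq C_0T_r(Z^-)+o(r^\beta)$ as $r\to0$.}
\end{equation}

\section{Uniqueness on a junction.}\label{sec-uniq}

\begin{teo}\label{teo-comp}
Assume~\eqref{steady} and~\eqref{C}. Let $u\in USC(\Gamma)$ be a subsolution and $v\in LSC(\Gamma)$ a supersolution of~\eqref{pb}, possibly for two different values of $B$. Then $u\leq v$ on $\Gamma\setminus\VV_b$, and
$$
\limsup_{x\to\ver_i,\ x\in E_i}u(x)\leq v(\ver_i)\quad\text{for all $i$}.
$$
If $\sigma>1$, then $u\leq v$ on all of $\Gamma$.
\end{teo}

The form of the conclusion on $\VV_b$ is the usual one when Dirichlet data can be lost, see~\cite{blt25}. The theorem follows from an alternative in which no vertex condition is involved.

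\begin{prop}\label{alt}
Let $O$ be a vertex at which~\eqref{C} holds, and let $u$ and $v$ be a subsolution and a supersolution in the edges. If $u-v$ attains a positive maximum over $\Gamma$ at $O$, then
$$
u(O)-u\succ0\qquad\text{or}\qquad v-v(O)\succ0 .
$$
\end{prop}

\subsection{The case $\sigma>1$.}
Let $\overline D_iu$ and $\underline D_iu$ be the upper and lower limits of $(u(x)-u(O))/|x|^\beta$ as $x\to O$ in $E_i$. The next lemma does not assume~\eqref{C}.

\begin{lema}\label{slopes}
Let $\sigma>1$, and let $u$ and $v$ be a subsolution and a supersolution in the edges. Assume that, for some $c_0\geq0$,
$$
v-v(O)\geq u-u(O)+c_0|x|^\beta\quad\text{near $O$}.
$$
Then there are $p,q\in\R^N$ such that
$$
\overline D_iu\leq p_i,\qquad p_i+c_0\leq q_i,\qquad q_i\leq\underline D_iv\qquad\text{for all $i$}.
$$
If~\eqref{C} holds, then moreover $\max_ip_i+c_0\leq\min_iq_i$.
\end{lema}

\begin{proof}
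By Lemma~\ref{upper}, $u-u(O)\leq K_1|x|^\beta$ and $v-v(O)\geq-K_1|x|^\beta$ for some $K_1>0$. With $K=K_1+c_0$, define
$$
U=\max\{u-u(O),-K|x|^\beta\},\qquad V=\min\{v-v(O),K|x|^\beta\}
$$
in $B_{2R}$, and extend these functions by $0$ to $\Gamma_\infty$. Then $|U|,|V|\leq K|x|^\beta$. Near $O$ we have $V-U\geq c_0|x|^\beta$ and, by~\eqref{loc} and~\eqref{profiles},
$$
\LL(-U)\leq C\omega,\qquad\LL V\leq C\omega .
$$
We set $p_i=\overline D_iU\geq\overline D_iu$ and $q_i=\underline D_iV\leq\underline D_iv$.

\smallskip
\noindent{\it Step 1. We have $Qp\geq0\geq Qq$.}
Fix $i$ and $\e\in(0,1)$. Let $\xi_i=p_i-\e$ and $\xi_j=p_j+\e$ for $j\neq i$, and let $f=\xi_j|x|^\beta$ on $E_j$. For small $\delta$ we have $U\leq(p_j+\e)|x|^\beta$ in $E_j\cap B_\delta$, for all $j$. Choose $L>0$ so large that $U-f-L|x|^{\beta_1}\leq0$ outside $B_\delta$. By the definition of $p_i$, this function has a positive maximum. It is attained at a point $x\in E_i\cap B_\delta$ such that $L|x|^{\beta_1-\beta}\leq2\e$. The slope of $f+L|x|^{\beta_1}$ at $x$ is $\OO(|x|^{\beta-1})$. Hence, by Lemma~\ref{powers},
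$$
-C\omega(x)\leq\J U(x)\leq|x|^{-1}\big(\sigma^{-1}(Q\xi)_i+C\e+o(1)\big)\quad\text{as $\delta\to0$}.
$$
We multiply by $|x|$ and let $\delta\to0$, then $\e\to0$. This gives $(Qp)_i\geq0$. The proof for $q$ is symmetric.

\smallskip
\noindent{\it Step 2. For each class $\CC$, the numbers $p_*=\max_\CC p_i$ and $q_*=\min_\CC q_i$ satisfy $p_*+c_0\leq q_*$.}
Let $Z_1=p_*|x|^\beta-U$ and $Z_2=V-q_*|x|^\beta$ in $B_{2R}$, extended by $0$. By~\eqref{profiles}, $\LL Z_k\leq C\omega$ near $O$. If $x\in E_i$ with $i\in\CC$, and if $j\notin\CC$, then $c_{ij}=0$. Since $|Z_k|\leq C|x|^\beta$, the contribution of $E_j$ to $\J Z_k(x)$ is bounded by
$$
C\int_0^\infty(|x|+z)^{\beta}\,(|x|+z)^{\beta_1-\beta}\,(|x|+z)^{-1-\sigma}dz\leq C\omega(x).
$$
We may therefore delete the edges which are not in $\CC$, and apply~\eqref{dicho} on the remaining junction. On it, $\liminf_{x\to O}|x|^{-\beta}Z_k=0$. So $Z_k\succ0$ is false, and $T_r(Z_k^-)=o(r^\beta)$ by dominated convergence. Thus $T_r(Z_k^+)=o(r^\beta)$ for $k=1,2$. Since $Z_1+Z_2\geq(p_*+c_0-q_*)|x|^\beta$ near $O$, the claim follows.

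\smallskip
\noindent{\it Step 3. Conclusion.}
By Step 1 and~\eqref{dmp}, each of the vectors $p-q$, $p$ and $-q$ attains its maximum on a class. Under~\eqref{C} these classes are the same. Both assertions now follow from Step 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alt} for $\sigma>1$]
By Lemma~\ref{hopf}, Lemma~\ref{slopes} applies with $c_0>0$. Hence $\max_ip_i<0$ or $\min_iq_i>0$.
\end{proof}

\subsection{The case $\sigma=1$.}
For a function $f$ on $\Gamma_\infty$ and $t\in\R$, we set
$$
f^t(x)=e^{-t}f(e^tx),\qquad S_r(f)=\frac{T_r(f)}{r}=\int_{\Gamma_\infty}\frac{f(z)}{(r+|z|)^2}\,dz .
$$
A change of variables gives
\begin{equation}\label{scal}
S_r(f^t)=S_{e^tr}(f),\quad\text{hence}\quad S_r(f^t)\leq S_r(f)\ \text{ if $f\geq0$ and $t\geq0$}.
\end{equation}
The map $f\mapsto f^t$ preserves slopes. It therefore preserves the equation $-\J f+H(f')=\text{const}$ with frozen coefficients, for an arbitrary $H$. We use it as translations are used in the sliding method of Berestycki and Nirenberg~\cite{bn91}.

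\begin{proof}[Proof of Proposition~\ref{alt} for $\sigma=1$]
Let $U=u-u(O)$ and $V=v-v(O)$ in $\bar B_{2R}$, and let $m\geq1$ bound $|U|$ and $|V|$. Extend $U$ by $-m$ and $V$ by $m$ to $\Gamma_\infty$. This preserves their semicontinuity and the inequality $U\leq V$. By~\eqref{loc},
\begin{equation}\label{UV}
-\J U+H(x,U')\leq C,\qquad-\J V+H(x,V')\geq-C\qquad\text{in $B_R^*$}.
\end{equation}
By Lemma~\ref{hopf},
\begin{equation}\label{gap}
S_r(V-U)\geq cr^{\beta-1}\quad\text{for small $r$}.
\end{equation}
We assume that neither $-U\succ0$ nor $V\succ0$, and we seek a contradiction.

\smallskip
\noindent{\it Step 1. Regularized dilations.}
For $L\geq8m$, let
$$
\hat U(x)=\max_{|\xi|\leq1}\{U^\xi(x)-L|\xi|\},\qquad U_{[t_1,t_2]}=\max_{t_1\leq t\leq t_2}\hat U^t .
$$
Then $U\leq\hat U\leq em$ and $\hat U(O)=0$. A maximizing $\xi$ satisfies $|\xi|\leq4m/L$. Using $\xi-s$ as a competitor at $e^sx$, we get $\hat U(e^sx)\geq\hat U(x)-2L|s|$ for $|s|\leq1/2$. So each $\hat U^t$ is locally Lipschitz continuous away from $O$, with $|(\hat U^t)'(x)|\leq2L/|x|$.

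We claim that, for $0\leq t_1\leq t_2\leq T$, the function $Z=V-U_{[t_1,t_2]}$ satisfies
\begin{equation}\label{slide}
\LL Z\leq K_T(1+t_2L)\,\omega\quad\text{for $0<|x|<e^{-T-1}R$},
\end{equation}
where $K_T$ does not depend on $L$.

Suppose that $U_{[t_1,t_2]}$ is touched from above at such a point $x\in E_i$, with slope $p$. Choose $t$ such that $f=\hat U^t$ equals $U_{[t_1,t_2]}$ at $x$. Let $\xi$ be a maximizer for $\hat U(e^tx)$, and let $\tau=e^{t+\xi}$. Then $f\geq U^{t+\xi}-e^{-t}L|\xi|$, with equality at $x$. So $U$ is touched from above at $\tau x$ with slope $p$, and~\eqref{UV} gives
\begin{equation}\label{Jtau}
-\J^\tau f(x)+H(\tau x,p)\leq C .
\end{equation}
Here $\J^\tau$ has coefficients $k_{ij}(\tau x,\tau r)$, where $k_{ij}$ now denotes the coefficients of $\J$. In the rest of this step the constants depend on $T$ but not on $L$. We have $|x||p|\leq2L$ and $|\tau-1|L\leq C(1+t_2L)$.

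Let $\vartheta=k_{ii}(x,0)/k_{ii}(\tau x,0)$, so that $|\vartheta-1|\leq C|\tau-1||x|$. By~\eqref{H},
$$
|\vartheta H(\tau x,p)-H(x,p)|\leq C|\tau-1||x|(1+|p|)\leq C|\tau-1|L .
$$
By~\eqref{K1} and~\eqref{K2}, the differences $d_j(r)=\vartheta k_{ij}(\tau x,\tau r)-k_{ij}(x,r)$ satisfy
$$
|d_j(r)|\leq C\min\{1,|\tau-1|(|x|+r)\},\qquad|d_i(r)|\leq Cr .
$$
For jumps of length $r<|x|/L$, which stay in $E_i$, we use the second bound and $|f(z)-f(x)|\leq4Lr/|x|$. For the other jumps we use the first bound and $|f|\leq em$. This yields
$$
|\vartheta\J^\tau f(x)-\J f(x)|\leq C+C|\tau-1|\Big(L+\log\frac{L}{|x|}\Big).
$$
Since $|\log|x||\leq C\omega$, multiplying~\eqref{Jtau} by $\vartheta$ shows that
$$
-\J U_{[t_1,t_2]}(x)+H(x,p)\leq-\J f(x)+H(x,p)\leq C(1+t_2L)\,\omega(x).
$$
Now~\eqref{slide} follows from~\eqref{UV} and Lemma~\ref{linear}.

\smallskip
\noindent{\it Step 2. The first dilations.}
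The function $Z=V-U_{[0,2/L]}$ satisfies $\LL Z\leq3K_1\omega$ in a punctured ball which does not depend on $L$. By~\eqref{gap}, we can fix $r$, small enough for Lemma~\ref{harnack} to apply in this ball, such that $S_r(V-U)>3C_0K_1r^{\beta_1-1}$. Since $U$ is upper semicontinuous, $Z\to V-U\geq0$ pointwise and boundedly as $L\to\infty$. Hence Lemma~\ref{harnack} gives $Z\succ0$ for large $L$.

We fix such an $L$, and set $\ell=1/L$ and $A=U_{[0,\ell]}$. Then $A\geq U$, $A^t=U_{[t,t+\ell]}$, and
\begin{equation}\label{start}
V-A\succ0,\qquad V-A^\ell\succ0 .
\end{equation}

\smallskip
\noindent{\it Step 3. The size of $A^+$.}
Let $g(r)=S_r(A^+)$. This function is nonincreasing, and $g(r)\geq S_r(U^+)$. We apply~\eqref{dicho} to $-U$ and to $V$:
\begin{equation}\label{two}
\begin{array}{l}
S_r(U^-)\leq C_0\,g(r)+o(r^{\beta-1}),\\[1mm]
S_r(V^+)\leq C_0S_r(V^-)+o(r^{\beta-1}).
\end{array}
\end{equation}
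We have $V^-\leq U^-$ and $V-U\leq V^++U^-$. Together with~\eqref{gap}, this shows that, for small $r$,
\begin{equation}\label{g}
g(r)\geq cr^{\beta-1},\qquad S_r(U^-)\leq C_1\,g(r).
\end{equation}
Consequently, for each $t>0$,
\begin{equation}\label{ratio}
\liminf_{r\to0}\frac{g(e^tr)}{g(r)}\leq e^{-(1-\beta)t}.
\end{equation}
Indeed, otherwise $g(r)\leq\theta g(e^tr)$ for some $\theta<e^{(1-\beta)t}$ and all small $r$. Iterating this inequality contradicts~\eqref{g}.

\smallskip
\noindent{\it Step 4. Small dilations change $A$ little.}
Let $n\geq1$ be an integer and $s=\ell/n$. We claim that, for small $r$,
\begin{equation}\label{incr}
S_r\big((A^s-A)^+\big)\leq\frac{1+C_1}{n}\,g(r).
\end{equation}
The functions $F_j=U_{[0,js]}$ increase with $j$, and $F_0\geq U$, $F_n=A$, $F_{n+1}\geq A^s$. For $0\leq j<n$ we have
$$
F_{n+1}-F_n\leq U_{[(n-j)s,(n+1)s]}-U_{[(n-j)s,ns]}=(F_{j+1}-F_j)^{(n-j)s},
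$$
because $\max\{a,b\}-\max\{a,b'\}\leq b-b'$ when $b\geq b'$. We apply $S_r$, use~\eqref{scal} and sum over $j$. This gives
$$
nS_r(F_{n+1}-F_n)\leq S_r(A-U)\leq g(r)+S_r(U^-),
$$
and~\eqref{incr} follows from~\eqref{g}.

\smallskip
\noindent{\it Step 5. Sliding.}
Fix $n$ such that $C_0(1+C_1)/n<1-e^{-(1-\beta)\ell}$. We claim that, for $t\geq\ell$,
\begin{equation}\label{induction}
V-A^t\succ0\quad\Longrightarrow\quad Z:=V-A^{t+s}\succ0 .
\end{equation}
Near $O$ we have $Z^-\leq\big((A^s-A)^+\big)^t$. By~\eqref{start}, we also have $Z^+\geq A^+-(A^+)^{t+s}$ near $O$. A bounded function which vanishes near $O$ contributes $\OO(1)$ to $S_r$. Hence, by~\eqref{scal} and~\eqref{incr},
$$
S_r(Z^-)\leq\frac{1+C_1}{n}\,g(r)+\OO(1),\qquad S_r(Z^+)\geq g(r)-g(e^\ell r)-\OO(1).
$$
By~\eqref{slide}, we may apply~\eqref{dicho} to $Z$. Its second case is excluded by~\eqref{g}, \eqref{ratio} and the choice of $n$. This proves~\eqref{induction}.

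By~\eqref{start} and~\eqref{induction}, $V-A^t\succ0$ for arbitrarily large $t$. Choose such a $t$ with $C_0C_1e^{-(1-\beta)t}<1$. Near $O$ we have $V\geq A$ and $V\geq A^t\geq U^t$. Thus
$$
S_r(V^+)\geq g(r)-\OO(1),\qquad S_r(V^-)\leq C_1\,g(e^tr)+\OO(1).
$$
In view of~\eqref{g} and~\eqref{ratio}, this contradicts the second line of~\eqref{two}.
\end{proof}

\subsection{Proof of Theorem~\ref{teo-comp}.}
We replace each $u(\ver_i)$ by the upper limit of $u$ along $E_i$. The new function is still a subsolution. Suppose that $\max_\Gamma(u-v)>0$. By~\eqref{maxvertex}, the maximum is attained at a vertex, and Proposition~\ref{alt} applies there.

If this vertex is $O$, both cases of the proposition contradict Lemma~\ref{nocusp}. If it is $\ver_i$, then $v(\ver_i)<u(\ver_i)\leq h_i$, so that $\sigma=1$. The first case then contradicts Lemma~\ref{crit}(ii), and the second contradicts Lemma~\ref{nocusp}.

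Hence the modified $u$ satisfies $u\leq v$ on $\Gamma$. For $\sigma>1$, the original one also satisfies $u(\ver_i)\leq h_i\leq v(\ver_i)$. \qed

\section{Existence and the fractional Kirchhoff condition.}\label{sec-exist}

\begin{teo}\label{teo-exist}
Assume~\eqref{steady} and~\eqref{C}. Then~\eqref{pb} has a unique solution $u\in C(\Gamma)$, and $u$ does not depend on $B$.
\end{teo}

\begin{proof}
Uniqueness and independence of $B$ follow from Theorem~\ref{teo-comp}. For existence we use Perron's method~\cite{ishii87}.

If $C_1$ is large, $\underline u=|B|\,|x|\chi-C_1$ is a subsolution, by Lemma~\ref{powers}(iii). Moreover the constant $C_1$ is a supersolution for the value $0$ of the flux. By Theorem~\ref{teo-comp}, all subsolutions lie below $C_1$. Let $u$ be the upper semicontinuous envelope of their supremum. Lemma~\ref{upper} or Lemma~\ref{crit}(i), applied at $\ver_i$, shows that $u(\ver_i)\leq h_i$. By Lemma~\ref{stab}, $u$ is the largest subsolution.

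We check that its lower semicontinuous envelope $u_*$ is a supersolution. If $\sigma>1$, let $\Psi$ be the barrier of Lemma~\ref{upper} at $\ver_i$. For large $K$, the function $\max\{\underline u,h_i-K\Psi\}$ equals $\underline u$ near the other vertices and is a subsolution. Thus $u_*(\ver_i)\geq h_i$.

Now suppose that a lower test function $\varphi$ for $u_*$ at $x_0$ violates Definition~\ref{defi}. Then $G[\varphi]\leq-c$ at the points of the edges in a neighborhood of $x_0$. Let
$$
\tilde\varphi=\varphi+m-\e\rho(\cdot,x_0)^2,
$$
with $\e>0$ small and then $m>0$ small. By Lemma~\ref{powers}(iii), $G[\tilde\varphi]<0$ in this neighborhood, and $\tilde\varphi<u$ outside a smaller one. If $x_0=O$, then $\sum_i-\tilde\varphi_{x_i}(O)<B$, and this inequality passes to every upper test function for $\tilde\varphi$. If $x_0=\ver_i$, then $\tilde\varphi(\ver_i)<h_i$. In all cases $\max\{u,\tilde\varphi\}$ is a subsolution which exceeds $u$ somewhere. This is impossible.

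By Theorem~\ref{teo-comp}, $u_*$ coincides with $u$, once $u$ is modified on $\VV_b$ as in the proof of that theorem. It is therefore a continuous solution.
\end{proof}

For $\sigma>1$ we can dispense with~\eqref{C}. We prescribe the value at the junction and then adjust it, an idea of Ohavi~\cite{ohavi21} which is also used in~\cite{blt24}.

\begin{teo}\label{teo-frac}
Assume~\eqref{steady} and $\sigma>1$.
\begin{itemize}
\item[(i)] For each $\theta\in\R$, there is a unique solution $u^\theta\in C(\Gamma)$ in the edges with $u^\theta(O)=\theta$ and $u^\theta(\ver_i)=h_i$. The limits $D_iu^\theta(O)$ exist, and each map $\theta\mapsto D_iu^\theta(O)$ is a decreasing bi-Lipschitz bijection of $\R$. We denote its zero by $\theta_i$.
\item[(ii)] For every $B$, the solutions of~\eqref{pb} are exactly the functions $u^\theta$ with $\min_i\theta_i\leq\theta\leq\max_i\theta_i$.
\item[(iii)] Let $\alpha_1,\dots,\alpha_N>0$ and $B\in\R$. There is a unique solution $u\in C(\Gamma)$ in the edges with $u(\ver_i)=h_i$ and
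\begin{equation}\label{FK}
\sum_{i=1}^N-\alpha_iD_iu(O)=B .
\end{equation}
Moreover, if $u$ and $v$ are a subsolution and a supersolution in the edges such that $u\leq v$ on $\VV_b$ and
$$
\sum_i-\alpha_i\overline D_iu\leq B\leq\sum_i-\alpha_i\underline D_iv,
$$
then $u\leq v$ on $\Gamma$.
\end{itemize}
\end{teo}

\begin{proof}
(i) Let $g_\ver$ be the value prescribed at $\ver\in\VV$, and $\Psi_\ver$ the barrier of Lemma~\ref{upper} at $\ver$. For large $K$, the functions $\max_\ver(g_\ver-K\Psi_\ver)$ and $\min_\ver(g_\ver+K\Psi_\ver)$ are a subsolution and a supersolution in the edges, and they take the prescribed values. Perron's method, run as above at the points of the edges, and~\eqref{maxvertex} give the existence and uniqueness of $u^\theta$. Lemma~\ref{slopes} with $u=v=u^\theta$ and $c_0=0$ shows that $D_iu^\theta(O)$ exists and is finite.

Let $M=\theta-\theta'>0$. By~\eqref{maxvertex}, $0\leq u^\theta-u^{\theta'}\leq M$. The function $W=M+u^{\theta'}-u^\theta$ satisfies $\PP^-W\leq\lambda M$ by Lemma~\ref{linear}. Lemmas~\ref{hopf} and~\ref{upper} give $cM|x|^\beta\leq W\leq CM|x|^\beta$ near $O$. Therefore
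$$
c(\theta-\theta')\leq D_iu^{\theta'}(O)-D_iu^\theta(O)\leq C(\theta-\theta').
$$

(ii) Every solution is one of the $u^\theta$. If $\theta>\max_i\theta_i$, then $\theta-u^\theta\succ0$, and $u^\theta$ is not a subsolution by Lemma~\ref{nocusp}. If $\theta<\max_i\theta_i$, then some $D_iu^\theta(O)$ is positive. There is then no upper test function at $O$, and $u^\theta$ is a subsolution. By Lemma~\ref{stab}, this remains true for $\theta=\max_i\theta_i$. In the same way, $u^\theta$ is a supersolution if and only if $\theta\geq\min_i\theta_i$.

(iii) By (i), exactly one $u^\theta$ satisfies~\eqref{FK}. In the comparison statement the sums are well defined, since $\overline D_iu<+\infty$ and $\underline D_iv>-\infty$ by Lemma~\ref{upper}. A positive maximum of $u-v$ would be attained at $O$. Lemmas~\ref{hopf} and~\ref{slopes} would then give $B\geq-\sum_i\alpha_ip_i>-\sum_i\alpha_iq_i\geq B$.
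\end{proof}

Under~\eqref{C}, uniqueness forces all the $\theta_i$ to coincide. The solution of~\eqref{pb} is then the one for which $D_iu(O)=0$ on every edge.

\section{Optimality of the assumptions.}\label{sec-opt}

\subsection{Condition (C) is necessary.}

\begin{teo}\label{teo-nec}
Let $\lambda>0$ and $1\leq\sigma<2$. Consider any kernels which satisfy~\eqref{K1} and~\eqref{K2} but not~\eqref{C}. There are convex Hamiltonians satisfying~\eqref{H} and data $h_i$ such that, for every $B$, problem~\eqref{pb} has a subsolution $u$ and a supersolution $v$ with $u(O)>v(O)$. If $\sigma>1$, it has a continuum of continuous solutions.
\end{teo}

\begin{proof}
\noindent{\it Case 1: $\sigma>1$.}
There are at least two classes. Let $\xi\in\R^N$ be equal to $1$ on one class and to $-1$ on the others, with $Q\xi=0$. Such a vector exists, since the linear system for the remaining coordinates is injective by~\eqref{dmp}. Set $w=\xi_j|x|^\beta\chi$ on $\bar E_j$, and
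$$
f=\lambda w-\I w+|w'| .
$$
On each edge, $f$ is continuous on $(0,a_i]$, and $f=o(\omega)$ at $O$ by Lemma~\ref{powers}(ii). Given $\e>0$, we can thus find Lipschitz functions $f_i$ on $\bar E_i$ with $|f-f_i|\leq\e\omega$.

Take $H_i(x,p)=|p|-f_i(x)$ and $h_i=0$, and let $u^0$ be given by Theorem~\ref{teo-frac}. The functions $z=\pm(u^0-w)$ vanish on $\VV$ and satisfy $\lambda z-\I z-|z'|\leq\e\omega$. Lemma~\ref{upper}, with $1$ in place of $C_H$, gives $|u^0-w|\leq C\e|x|^\beta$, where $C$ does not depend on $\e$. For small $\e$, the numbers $D_iu^0(O)$ therefore take both signs. Hence $\min_i\theta_i<0<\max_i\theta_i$, and Theorem~\ref{teo-frac}(ii) applies.

\smallskip
\noindent{\it Case 2: $\sigma=1$.}
There is a closed set $\CC\neq\{1,\dots,N\}$. Let $s_i=1$ for $i\in\CC$ and $s_i=-1$ otherwise. On $\bar E_i$, define
$$
v(x)=s_i\big(\sqrt{x}+\sqrt{a_i}-\sqrt{a_i-x}\big),\qquad h_i=v(\ver_i).
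$$
Let $w=0$ on the closed edges $\bar E_i$ with $i\in\CC$, and $w=-1-2\max_i\sqrt{a_i}$ elsewhere. For $b\geq1$, write $G^b[f]=\lambda f-\I f+b|f'|$.

Let $d$ be the distance to $\VV$. The function $v$ is $\frac12$-H\"older continuous and $|v''|\leq Cd^{-3/2}$, so $|\I v|\leq Cd^{-1/2}$. Also $|v'|\geq\frac12d^{-1/2}$. Next, $k_{ij}(x,r)\leq\Lambda(|x|+r)$ for $i\in\CC$ and $j\notin\CC$, which gives $G^b[w]\leq C(1+|\log|x||)$ with $C$ independent of $b$. We can therefore fix $b$ so large that, in all the edges,
$$
G^b[v]\geq\tfrac b4|x|^{-1/2},\qquad G^b[w]\leq\tfrac b8|x|^{-1/2}.
$$

Let $\phi$ be as in~\eqref{phi}, with $b$ in place of $C_H$ in the choice of $\beta$ and $\beta_1$. The function $u=w+\e(1+\phi)$ is upper semicontinuous, and
$$
G^b[u]\leq G^b[w]+\e(C-c\,\omega).
$$
For small $\e>0$ we have $u(\ver_i)\leq h_i$ and $G^b[u]\leq\frac b4|x|^{-1/2}$. Since $\omega$ dominates the logarithm, we also have $G^b[u]\leq K$ for some $K>0$. Take
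$$
H_i(x,p)=b|p|-\min\{K,\tfrac b4|x|^{-1/2}\}.
$$
Then $u$ and $v$ are a subsolution and a supersolution in the edges. At $O$, the function $u$ has no upper test function, since its slope is $+\infty$ on the edges of $\CC$. Likewise $v$ has no lower test function, since its slope is $-\infty$ on the other edges. Finally, $u(O)=\e>0=v(O)$.
\end{proof}

In both cases the obstruction comes from functions which cannot be tested at $O$. It is therefore not due to the way Definition~\ref{defi} relaxes the Kirchhoff condition.

\subsection{The bounds on the kernels do not suffice.}
In the next example the coefficients oscillate as $r\to0$. The jumps among three of the edges then push the process away from $O$, and the values of a solution on these edges do not depend on its value at $O$.

\begin{teo}\label{teo-ratchet}
There are a junction with four edges, Hamiltonians satisfying~\eqref{H}, data $\lambda,h_i$, and an operator $\I$ with the following properties. For every $\sigma\in[1,2)$, the operator has the form~\eqref{defI} with coefficients satisfying~\eqref{K1}. No function in $C(\Gamma)$ satisfies the sub and supersolution conditions of Definition~\ref{defi} at all the points of $\Gamma\setminus\{O\}$.
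\end{teo}

\begin{proof}
Take $a_i=h_i=\lambda=1$, $H_i=|p|-1$ for $i\leq3$, and $H_4=|p|$. For $i\leq3$ and $t\in\R$, let
$$
b_i(t)=\tfrac12\sin\big(t+\tfrac{2\pi i}{3}\big),\qquad\sigma_i=1-b_i'\in[\tfrac12,\tfrac32],\qquad w_i=(b_i')^+ .
$$
The sum $\bar w=w_1+w_2+w_3$ is positive. For large constants $P$ and $K$, the kernel of the jumps from $E_i$ to $E_j$ is
$$
\nu_{ij}(r)=K\,r^{-2}\,e^{Pb_i(P^{-1}\log r)}\,w_j(P^{-1}\log r)\quad\text{if $i,j\leq3$},
$$
and $\nu_{ij}=0$ otherwise. Only $r\leq2$ matters on $\Gamma$, so~\eqref{K1} holds for every $\sigma\geq1$ with $k_{ij}=r^{1+\sigma}\nu_{ij}\one_{\{0<r\leq2\}}$.

\smallskip
\noindent{\it Step 1. A function which blows up at $O$.}
On the first three edges, extended into half-lines, let $\I^\infty$ be the operator with kernels $\nu_{ij}$. Let
$$
\Phi(x)=-\log|x|+g_i(t)\quad\text{for $x\in E_i$},\qquad\text{where $t=P^{-1}\log|x|$},
$$
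and where the $g_i$ are smooth and $2\pi$-periodic. Substitute $|z|=|x|y$, and put $\varrho=|y-1|$ if $j=i$ and $\varrho=y+1$ otherwise. Then $K^{-1}e^{-Pb_i(t)}|x|\,\I^\infty\Phi(x)$ equals
\begin{multline*}
\sum_j\mathrm{P.V.}\int_0^\infty\Big[-\log y+g_j\big(t+\tfrac{\log y}{P}\big)-g_i(t)\Big]\\
\times e^{P[b_i(t+P^{-1}\log\varrho)-b_i(t)]}\,w_j\big(t+\tfrac{\log\varrho}{P}\big)\,\frac{dy}{\varrho^2}.
\end{multline*}
The exponential is at most $\max\{\varrho^{1/2},\varrho^{-1/2}\}$, and it tends to $\varrho^{b_i'(t)}$ as $P\to\infty$. For $j=i$ we pair the points $y=1\pm\varrho$ near $1$. By dominated convergence, the expression tends, uniformly in $t$, to
\begin{equation}\label{limit}
\frac1{\sigma_i}\Big(-\Theta_i+\sum_jw_jg_j-\bar w\,g_i\Big).
\end{equation}
Here $\Theta_i=\sigma_i\big(w_id^-(\sigma_i)+\sum_{j\neq i}w_jd^+(\sigma_i)\big)$, and
$$
d^\pm(s)=\mathrm{P.V.}\int_0^\infty\frac{\log y}{|1\pm y|^{1+s}}\,dy=\int_0^1\frac{|\log y|\,(y^{s-1}-1)}{(1\pm y)^{1+s}}\,dy .
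$$
If $w_i(t)>0$, then $\sigma_i(t)<1$, and hence $\Theta_i(t)>0$. For the continuous functions $g_i=-\Theta_i/\bar w$, the quantity~\eqref{limit} equals $-(\sigma_i\bar w)^{-1}\sum_jw_j\Theta_j<0$. It remains negative for smooth periodic approximations of these functions, which we now fix.

We fix $P$ large, so that $\I^\infty\Phi\leq-cK/|x|$. We then fix $K$ large, so that $\I^\infty\Phi+|\Phi'|\leq-1/|x|$. Let $\tilde\Phi\geq0$ be the product of $\Phi$ with a smooth cutoff equal to $1$ near $O$ and supported in a small ball. Near $O$ we have $\I\tilde\Phi-\I^\infty\Phi=\OO(|\log|x||)$. Therefore
$$
\I\tilde\Phi+|\tilde\Phi'|\leq C\quad\text{in $E_1\cup E_2\cup E_3$},\qquad\tilde\Phi(x)\to+\infty\quad\text{as $x\to O$}.
$$

\smallskip
\noindent{\it Step 2. Conclusion.}
Suppose that $u\in C(\Gamma)$ satisfies the conditions in $\Gamma\setminus\{O\}$. For $\e>0$, the function $u+\e\tilde\Phi$ attains its minimum over $(\bar E_1\cup\bar E_2\cup\bar E_3)\setminus\{O\}$ at some point $x$. If $x$ is in an edge, the supersolution inequality gives $u(x)\geq1-C\e$. If $x=\ver_i$, then $\tilde\Phi$ vanishes near $x$, and each alternative in the boundary condition gives the same bound. Letting $\e\to0$, we get $u\geq1$ on these three edges, so $u(O)\geq1$.

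On $E_4$, we have $u+|u'|\leq0$. Thus $u\leq0$ on the dense set of points where $u$ is touched from above, and $u(O)\leq0$. This is a contradiction.
\end{proof}

\section{The problem on a network.}\label{sec-net}

Let now $\Gamma$ be a finite connected network with straight edges, as in~\cite[Section 7]{blt24}, and let $\rho$ be its geodesic distance. Its vertices are split into interior vertices $\VV_{\mathrm{int}}$ and boundary vertices $\VV_b$, and each boundary vertex belongs to a single edge. We are given Hamiltonians $H_E$ and coefficients $k_{EF}$, indexed by the edges, which satisfy~\eqref{H}, \eqref{K1} and~\eqref{K2}. The problem is
\begin{equation}\label{pbnet}
\left\{\begin{array}{ll}
\lambda u-\I u(x)+H(x,u')=0 & \text{in the edges},\\[1mm]
\sum_{E\in\mathrm{Inc}(\ver)}-\partial_Eu(\ver)=B_\ver, & \ver\in\VV_{\mathrm{int}},\\[1mm]
u(\ver)=h_\ver, & \ver\in\VV_b,
\end{array}\right.
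\end{equation}
where $\mathrm{Inc}(\ver)$ is the set of edges incident to $\ver$ and $\partial_E$ is the inward derivative. Solutions are defined as in Definition~\ref{defi}. Condition~\eqref{C} at $\ver$ refers to the matrix $k_{EF}(\ver,0)$, $E,F\in\mathrm{Inc}(\ver)$.

\begin{teo}\label{teo-net}
Let $\lambda>0$ and $1\leq\sigma<2$.
\begin{itemize}
\item[(i)] If~\eqref{C} holds at every interior vertex, then the conclusions of Theorem~\ref{teo-comp} hold for~\eqref{pbnet}. There is a unique continuous solution, and it does not depend on the $B_\ver$.
\item[(ii)] Let $\sigma>1$, without assuming~\eqref{C}, and let $\alpha_{\ver,E}>0$. There is a unique solution $u\in C(\Gamma)$ in the edges such that $u=h_\ver$ on $\VV_b$ and
$$
\sum_{E\in\mathrm{Inc}(\ver)}-\alpha_{\ver,E}D_Eu(\ver)=B_\ver\quad\text{for all $\ver\in\VV_{\mathrm{int}}$}.
$$
\end{itemize}
\end{teo}

\begin{proof}
If $4R$ is smaller than the length of every edge, the ball of radius $2R$ around a vertex is isometric to a ball of a junction, and~\eqref{loc} holds. The rest of the network enters the lemmas of Sections~\ref{sec-setting}--\ref{sec-uniq} and Proposition~\ref{alt} only through jumps whose length is bounded from below. These results therefore hold at each vertex, with the same proofs.

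(i) By~\eqref{maxvertex}, the comparison proof takes place at a single vertex, and it is unchanged. Perron's method starts from the subsolution $\sum_{\ver\in\VV_{\mathrm{int}}}|B_\ver|\,\rho(\cdot,\ver)\chi_\ver-C_1$, where $\chi_\ver$ is the cutoff at $\ver$.

(ii) Uniqueness is proved as in Theorem~\ref{teo-frac}(iii). For $\theta=(\theta_\ver)_{\ver\in\VV_{\mathrm{int}}}$, let $u^\theta$ be the solution of the Dirichlet problem, built as in Theorem~\ref{teo-frac}(i). Set
$$
F_\ver(\theta)=\sum_{E\in\mathrm{Inc}(\ver)}-\alpha_{\ver,E}D_Eu^\theta(\ver)-B_\ver .
$$
By~\eqref{maxvertex}, $|u^\theta-u^{\theta'}|\leq|\theta-\theta'|_\infty$. Lemma~\ref{upper}, applied to $\pm(u^\theta-u^{\theta'}-\theta_\ver+\theta'_\ver)$, shows that $F_\ver$ is Lipschitz continuous. If $|\theta|_\infty=L$ and $\theta_\ver=\pm L$, then $\pm(u^\theta-u^0)$ attains its maximum $L$ at $\ver$. Lemma~\ref{hopf} gives $\pm(F_\ver(\theta)-F_\ver(0))\geq cL$.

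For large $L$, each $F_\ver$ thus has opposite signs on the two faces $\{\theta_\ver=\pm L\}$ of the cube $\{|\theta|_\infty\leq L\}$. The Poincar\'e-Miranda theorem~\cite{kulpa97}, used for the same purpose in~\cite{blt24}, states that continuous functions with this property have a common zero in the cube.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{powers}.}\label{app-powers}

We first take constant coefficients $c_{ij}$ on $\Gamma_\infty$ and exact powers. For a single edge the computation is classical, see~\cite{bbc03}. The substitution $y\mapsto1/y$ on $(1,\infty)$ gives
$$
\mathrm{P.V.}\int_0^\infty\frac{y^\gamma-1}{|1\pm y|^{1+\sigma}}\,dy=m^\pm(\gamma).
$$
In the principal value, this substitution moves the cutoff at distance $\delta$ from $1$ by $\OO(\delta^2)$. The resulting error is $\OO(\delta^{2-\sigma})$, which tends to $0$. Scaling by $|z|=|x|y$ now gives the main term in (i). The main term in (ii) follows from $m^\pm(\sigma-1)=0$ and
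$$
\int_0^\infty\frac{\xi_jy^{\sigma-1}-\xi_i}{(1+y)^{1+\sigma}}\,dy=\xi_j\,m^+(\sigma-1)+\frac{\xi_j-\xi_i}{\sigma}.
$$

The coefficients of $\I$ and $\J$ differ from $c_{ij}$ by at most $C(|x|^\e+r^\e)$. We pair the points $x\pm r$ for $r<|x|/2$ and use the same scaling. This difference then contributes $\OO(|x|^{\gamma-\sigma+\e})$, the integrals being convergent because $\max\{\gamma,0\}+\e<\sigma$. Modifying $f$ or the domain away from $O$ contributes $\OO(1+|x|^\gamma)$, which is smaller. This proves (i) and (ii).

For $f=|x|$ and $\sigma>1$, we use (i) and $\mu_i(1)>0$. For $\sigma=1$, the jumps of length less than $|x|$ cancel, so the edge $E_i$ contributes at least $\kappa|\log|x||-C$. Each of the other edges contributes at least $-\Lambda|x|\int_{|x|}^\infty r^{-2}dr-C=-\Lambda-C$.

For $f=|x|^2$, the second differences equal $2r^2$ for $r<|x|$. For jumps of length $r\geq|x|$ near $O$, we have $|f(z)-f(x)|\leq3r^2$. Since $\sigma<2$, $\I f$ is bounded near $O$. \qed

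\section{Proof of Lemma~\ref{linear}.}\label{app-linear}

We double the variables with a penalization which is concave away from the origin, so that the ellipticity absorbs the dependence of the kernel on $x$. This idea goes back to Ishii and Lions~\cite{il90}. See~\cite{bci11,ms15} for nonlocal equations.

Let $\varphi$ be an upper test function for $u-v$ at $x_0\in J\subset E_i$. Choose $\delta<R$ such that $I=[x_0-2\delta,x_0+2\delta]\subset J$ and $\varphi\in C^2(I)$. We may assume that the contact is strict, by adding to $\varphi$ a small multiple of $\min\{\rho(\cdot,x_0)^2,1\}$ which is sent to $0$ at the end. Fix $\gamma\in(\sigma-1,1)$. For large $n$, set
$$
\e=e^{-n},\qquad\psi(t)=n(\e^2+t^2)^{\gamma/2}.
$$
Let $(x,y)$ maximize $u(x)-\varphi(x)-v(y)-\psi(x-y)$ on $I\times I$, and let $t=x-y$ and $p=\psi'(t)$. Since $\psi(0)\to0$ and $\psi(t)\geq n|t|^\gamma$, as $n\to\infty$ we have
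$$
x,y\to x_0,\qquad u(x)\to u(x_0),\qquad v(y)\to v(x_0),\qquad\psi(t)\to0 .
$$
Since $|tp|\leq\psi(t)$, assumption~\eqref{H} gives
$$
H(y,p)-H(x,p+\varphi'(x))\leq C_H|\varphi'(x_0)|+o(1).
$$
After subtracting the pointwise inequalities for $u$ at $x$ and for $v$ at $y$, it remains to prove that
\begin{equation}\label{goal}
\I u(x)-\I v(y)\leq\I\varphi(x_0)+o(1).
\end{equation}

Consider first the jumps of length at least $\delta$. The corresponding part of the kernel depends continuously on the base point in $L^1$, by~\eqref{K1} and the continuity of translations. So this part of $\I u(x)-\I v(y)$ converges to the same part of $\I(u-v)(x_0)$, which is at most that of $\I\varphi(x_0)$.

For the short jumps, write $\Delta_rw(x)=w(x+r)+w(x-r)-2w(x)$ and
$$
X_r=\Delta_r(u-\varphi)(x),\qquad Y_r=-\Delta_rv(y).
$$
Then~\eqref{goal} reduces to
$$
\Sigma:=\int_0^\delta\big(k_{ii}(x,r)X_r+k_{ii}(y,r)Y_r\big)\frac{dr}{r^{1+\sigma}}\leq o(1).
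$$
The maximality of $(x,y)$ gives
$$
X_r+Y_r\leq\min\{0,\Delta_{2r}\psi(t)\},\qquad\max\{X_r,Y_r\}\leq\Delta_r\psi(t).
$$
The two coefficients are at least $\kappa$ and differ by at most $\Lambda|t|$. Hence
$$
k_{ii}(x,r)X_r+k_{ii}(y,r)Y_r\leq\kappa\min\{0,\Delta_{2r}\psi(t)\}+\Lambda|t|\,|\Delta_r\psi(t)| .
$$
Let $d=(\e^2+t^2)^{1/2}$. We have $|\Delta_r\psi(t)|\leq Cn\min\{d^{\gamma-2}r^2,r^\gamma\}$, and therefore
$$
\Sigma\leq\kappa\int_0^\delta\min\{0,\Delta_{2r}\psi(t)\}\frac{dr}{r^{1+\sigma}}+Cn|t|\,d^{\gamma-\sigma}.
$$

There is $K=K(\gamma)$ such that $\psi''(s)\leq-cn|s|^{\gamma-2}$ for $|s|\geq K\e/2$. If $|t|\leq K\e$, then $\Sigma\leq Cn\e^{1+\gamma-\sigma}\to0$. If $|t|>K\e$, we keep only the range $r<|t|/4$ in the integral, and get
$$
\Sigma\leq n|t|^{\gamma-\sigma}(-c+C|t|)\leq0\quad\text{for large $n$}.
$$
This proves~\eqref{goal}. The argument does not use $\lambda>0$, and it applies to $\J$ without change. \qed

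\end{document}
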